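\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{rem}[satz]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title[A universal quasi-Monte Carlo sequence]{A universal quasi-Monte Carlo sequence of optimal order for functions with mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns numerical integration with equal weights for non-periodic functions of dominating mixed smoothness on $[0,1]^d$. In every dimension we construct one explicit infinite sequence such that the average over its first $N=2^n$ points has worst case error of order $N^{-r}(\log N)^{(d-1)(1-1/\theta)}$ in all Besov spaces $S^r_{p,\theta}B$ with $r>1/p$ and all Triebel-Lizorkin spaces $S^r_{p,\theta}F$ with $r>\max\{1/p,1/\theta\}$, where $p,\theta\geq1$. No cubature formula has a better order. For $r\geq 2$, equal weight rules with this rate were known only in special cases, and for $d\geq3$ their nodes had to be adapted to $r$. The proof has two parts. With the higher order Faber spline basis of Derevianko and Ullrich we show that every digital net of order $\alpha>r$ attains the optimal rate. Then we show that there are digital sequences which have all orders $\alpha$ at once. They arise from Faure's sequence by multiplication with a power series over a finite field. We give an explicit series and prove that almost every series works as well.
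\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a quasi-Monte Carlo (QMC) rule which has the optimal order of convergence for every mixed smoothness. For a family $X$ of $N$ points in $[0,1]^d$ and a space $E$ of continuous functions on the cube put
$$
R_X(f):=\frac1N\sum_{x\in X}f(x)-\int_{[0,1]^d}f(x)\,dx,\qquad \err(X,E):=\sup_{\|f\|_E\leq1}|R_X(f)|.
$$
We consider the Besov and Triebel-Lizorkin spaces $S^r_{p,\theta}A([0,1]^d)$, $A\in\{B,F\}$, without periodicity or boundary conditions. They include the Sobolev spaces with bounded mixed derivative ($A=F$, $\theta=2$, $1<p<\infty$) and the H\"older-Nikol'skii spaces ($A=B$, $\theta=\infty$). We call $(r,p,\theta)$ \emph{admissible} for $A$ if $1\leq p,\theta\leq\infty$, with $p<\infty$ for $A=F$, and
$$
r>r_A,\qquad\text{where}\quad r_B:=1/p,\quad r_F:=\max\{1/p,1/\theta\}.
$$

If arbitrary weights are allowed, then for admissible parameters the optimal error has the order
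\begin{equation}\label{rate}
N^{-r}(\log N)^{(d-1)(1-1/\theta)}.
\end{equation}
The lower bounds are due to Bakhvalov \cite{Ba72}, Temlyakov \cite{Te90}, D\~ung and T.~Ullrich \cite{DuU15}, and M.~Ullrich and T.~Ullrich \cite{UU16}. The upper bounds come from Frolov's formula \cite{Fr76,Du97,UU16}, see also \cite[Chapter 8]{DTU}. This formula is \emph{universal}, in the sense that it does not depend on $r$. However, it is made for functions that vanish at the boundary. The modifications needed for other functions \cite{NUU17} destroy the equality of the weights.

Much less is known for QMC rules. For $r<1$ we refer to Triebel \cite{Tr10}, Markhasin \cite{Ma13} and Gnewuch, Dick, Markhasin and Sickel \cite{GDMS}. For larger $r$, Dick \cite{Di08} introduced digital nets of order $\alpha$. He constructed them by interlacing the digits of $\alpha d$-dimensional nets and obtained the main rate $N^{-\alpha}$, with a larger power of the logarithm. Hinrichs, Markhasin, Oettershagen and T.~Ullrich \cite{HMOU} proved \eqref{rate} for nets of order $2$ in periodic Besov spaces with $1/p<r<2$. They expand the integrand in Faber hat functions, whose limited regularity stops the method at $r=2$. Goda, Suzuki and Yoshiki \cite{GSY16,GSY18} obtained \eqref{rate} for $p=\theta=2$ and integer $r$, in \cite{GSY18} for all digital sequences of order $2r+1$. Interpolation and embedding extend this to Sobolev spaces with $p\geq2$. A survey of these developments is \cite{GS20}.

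To the best of our knowledge two problems have remained open. The first is whether QMC rules attain \eqref{rate} in the whole scale, for instance in Sobolev spaces with $p<2$ or in H\"older-Nikol'skii spaces when $r\geq2$. The second is whether a QMC rule can do this universally. Interlacing requires the order to be fixed in advance, so each of the above constructions works only up to a prescribed smoothness. The Fibonacci rules are universal, but only for periodic functions of two variables \cite[Chapter 8]{DTU}. Medians of randomized nets adapt to unknown smoothness \cite{PO24,GSM24}, but they are not QMC rules and the known bounds do not give the optimal power of the logarithm.

We solve both problems. The key is the higher order Faber spline basis of Derevianko and Ullrich \cite{DU19}, which arises by integrating the dual Chui-Wang wavelets. It splits a function into blocks that are polynomials on dyadic boxes, and the size of a block is governed by finitely many differences of order $2m$, where $m$ is at our disposal. A net of order $\alpha$ integrates a polynomial on a dyadic box of volume $2^{-l}$ with relative error about $2^{-\alpha(n-l)}$. Hence the error is determined by the levels $l$ close to $n$, and we obtain \eqref{rate} for every net of order $\alpha>r$ (Theorem \ref{nets}). In particular, the order $2r+1$ in \cite{GSY18} can be lowered to $r+1$.

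Universality is thereby reduced to an algebraic question: can one digital sequence have every order? We show that it can (Theorem \ref{infinite}). Let $q\geq d$ be a power of two and let $\beta_1,\dots,\beta_d\in\F_q$ be distinct. To a polynomial $\pi\in\F_q[z]$ we assign the point whose $i$-th coordinate has as its digits the coefficients of $\omega^*(z)\pi(z+\beta_i)$, where
\begin{equation}\label{omega}
\omega^*(z):=\sum_{a\in\mathcal S}z^a,\qquad
\mathcal S:=\{0\}\cup\big\{\lfloor 2^v/P\rfloor:\ P\text{ an odd prime},\ v\in\N,\ v\geq P^2\big\}.
\end{equation}
The main result of the paper is Theorem \ref{main}. It says that the first $N=2^n$ of these points attain \eqref{rate} for all admissible parameters. The same holds almost surely for random power series in place of $\omega^*$.

\textbf{Outline.} In Section 2 we tensorize the Faber spline basis and estimate the resulting blocks. Section 3 contains the error bound for nets of a given order. In Section 4 we construct digital sequences of infinite order, and in Section 5 we combine the two results. The function spaces and the known estimates that we use are collected in the Appendix.

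\textbf{Notation.} We put $\N_0:=\N\cup\{0\}$ and $|j|:=j_1+\dots+j_d$ for $j\in\N_0^d$. The set $\mathcal D_j$ consists of the half-open dyadic boxes in $[0,1)^d$ with side lengths $2^{-j_1},\dots,2^{-j_d}$. For such a box, $|I|$ is its volume, $\bar I$ its closure and $\chi_I$ its characteristic function. By $\Delta_h^l$ we denote the difference of order $l$ with step $h$, and by $p'$ the conjugate exponent of $p$. The coefficient of $z^a$ in a power series $g$ is $[z^a]g$; it is zero for $a<0$. We write $a\lesssim b$ if $a\leq cb$ with $c$ depending only on the fixed parameters, and $a\asymp b$ if also $b\lesssim a$.

\section{Tensorized Faber splines and the size of the blocks}

In this section we recall the univariate basis and prove the estimate for its tensor products which is needed later.

\subsection{The univariate basis}
Fix $m\geq2$. Let $N_{2m}$ be the B-spline of order $2m$ with knots $0,1,\dots,2m$. Let $L$ be the bounded spline of order $2m$ with integer knots such that $L(k)=\delta_{k,0}$, $k\in\zz$. It decays exponentially and satisfies $\sum_kL(\cdot-k)=1$. The interpolation operators are
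$$
J_ju:=\sum_{k\in\zz}u(2^{-j}k)L(2^j\cdot-k),\qquad j\in\N_0.
$$
We put $x_{0,k}:=k$ and $\lambda_{0,k}(u):=u(k)$. For $j\geq1$ we put $x_{j,k}:=2^{1-j}k$ and
$$
\lambda_{j,k}(u):=\sum_{l=0}^{2m-2}(-1)^lN_{2m}(l+1)\,\Delta^{2m}_{2^{-j}}u(x_{j,k}+2^{-j}l).
$$
Our level index is larger by one than in \cite{DU19}.

\begin{satz}\label{faber}\cite[Sections 3 and 6]{DU19}
There are continuous functions $s_{j,k}$, $j\in\N_0$, $k\in\zz$, and constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] On each dyadic interval of length $2^{-j}$ the function $s_{j,k}$ is a polynomial of degree less than $2m$, and $|s_{j,k}(x)|\leq C\exp(-c2^j|x-x_{j,k}|)$ on $\re$.
\item[(ii)] The operators $Q_ju:=\sum_{k\in\zz}\lambda_{j,k}(u)s_{j,k}$ satisfy $Q_0+\dots+Q_j=J_j$.
\end{itemize}
\end{satz}

Here $s_{0,k}=L(\cdot-k)$, and the other $s_{j,k}$ are normalized $m$-fold integrals of the dual Chui-Wang wavelets. Part (ii) is stated in \cite{DU19} for continuous functions with compact support. By (i) and dominated convergence it extends to bounded continuous functions.

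\subsection{Estimate of the blocks}
For $j\in\N_0^d$ let $Q_j:=Q_{j_1}\otimes\dots\otimes Q_{j_d}$. On the closure of each $I\in\mathcal D_j$ the block $Q_jf$ is a polynomial of degree less than $2m$ in each variable. We measure its size by
$$
\Lambda_j:=\sum_{I\in\mathcal D_j}\sup_{\bar I}|Q_jf|\cdot\chi_I .
$$
The next statement is a version of one half of the sampling characterization in \cite{DU20}, and we include the proof. The norms $\|\cdot\|_A$ of families of functions are defined in the Appendix.

\begin{prop}\label{blocks}
Let $(r,p,\theta)$ be admissible for $A$, let $2m>r$ and $f\in S^r_{p,\theta}A(\re^d)$. Then $\sum_{j\in\{0,\dots,l\}^d}Q_jf\to f$ uniformly as $l\to\infty$, and
$$
\|(\Lambda_j)_j\|_A\lesssim\|f\|_{S^r_{p,\theta}A(\re^d)}.
$$
\end{prop}

\begin{proof}
Since $r>1/p$, the series $f=\sum_\ell\delta_\ell f$ converges uniformly, and $f$ is bounded and uniformly continuous. The partial sum in question equals $(J_l\otimes\dots\otimes J_l)f$. It tends to $f$ uniformly by the properties of $L$.

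Fix $a$ with $r_A<a<r$, and put $\gamma(\nu):=2^{a\nu}$ for $\nu\geq0$ and $\gamma(\nu):=2^{2m\nu}$ for $\nu<0$. Let $\Psi$ be a Schwartz function on $\re$ such that convolution with $\Psi$ reproduces bounded functions with spectrum in $[-2,2]$, and let $\Psi_\ell:=2^\ell\Psi(2^\ell\cdot)$. We claim that for $j,\ell\in\N_0$, $k\in\zz$ and $x\in\re$
\begin{equation}\label{coef}
\int_\re\big|\lambda_{j,k}(\Psi_\ell(\cdot-t))\big|(1+2^\ell|x-t|)^a\,dt\lesssim\gamma(\ell-j)(1+2^j|x-x_{j,k}|)^a .
\end{equation}
The functional $\lambda_{j,k}$ combines boundedly many values at points $y$ with $|y-x_{j,k}|\lesssim2^{-j}$. Each of them contributes $\lesssim(1+2^\ell|x-y|)^a$, which proves \eqref{coef} for $\ell\geq j$. If $\ell<j$, then $j\geq1$ and $\lambda_{j,k}$ consists of differences of order $2m$. Therefore
$$
|\lambda_{j,k}(\Psi_\ell(\cdot-t))|\lesssim2^{2m(\ell-j)}2^\ell(1+2^\ell|x_{j,k}-t|)^{-a-2},
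$$
and \eqref{coef} follows again.

We multiply \eqref{coef} by $|s_{j,k}(y)|$ and sum over $k$. By Theorem \ref{faber} (i),
\begin{equation}\label{kernel}
\int_\re\big|Q_j[\Psi_\ell(\cdot-t)](y)\big|(1+2^\ell|x-t|)^a\,dt\lesssim\gamma(\ell-j)\qquad\text{if }|x-y|\leq2^{-j}.
\end{equation}
Now let $j,\ell\in\N_0^d$. We have $\delta_\ell f=\delta_\ell f*(\Psi_{\ell_1}\otimes\dots\otimes\Psi_{\ell_d})$. We bound $|\delta_\ell f(t)|$ by the Peetre maximal function $f^*_{\ell,a}(x)$ times its weight and use \eqref{kernel} in each variable. This gives
$$
2^{r|j|}\Lambda_j(x)\lesssim\sum_{\ell\in\N_0^d}\Big(\prod_{i=1}^d2^{-r(\ell_i-j_i)}\gamma(\ell_i-j_i)\Big)2^{r|\ell|}f^*_{\ell,a}(x).
$$
Since $a<r<2m$, the sequence $2^{-r\nu}\gamma(\nu)$ is summable over $\zz$. The triangle inequality and Lemma \ref{peetre} finish the proof.
\end{proof}

\section{Integration in Besov-Triebel-Lizorkin spaces via higher order digital nets}

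In this section we show that the order of a digital net only has to exceed the smoothness.

Let $\xi=(\xi_{i,a})$, $1\leq i\leq d$, $a\in\N$, be an array of binary digits. It defines the point $x\in[0,1]^d$ with $x_i=\sum_a\xi_{i,a}2^{-a}$. For a tuple $k=(k_1,\dots,k_d)$ of finite subsets of $\N$ we put
$$
w_k(\xi):=\prod_{i=1}^d\prod_{a\in k_i}(-1)^{\xi_{i,a}}.
$$
Let $\mu_\alpha(k_i)$ be the sum of the $\alpha$ largest elements of $k_i$, or of all its elements if there are fewer, and let $\mu_\alpha(k):=\sum_i\mu_\alpha(k_i)$. The tuple of empty sets is denoted by $0$. The following is the dual form of Dick's definition \cite{Di08}, with digital shifts included.

\begin{defi}
A digital net $X$ with $N=2^n$ points is given by an affine map from $\F_2^n$ to the arrays of binary digits. A tuple $k$ is called dual if $w_k$ is constant on these $N$ arrays. The net has order $\alpha\in\N$ with quality $t\geq0$ if
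$$
\mu_\alpha(k)>\alpha n-t\qquad\text{for all dual }k\neq0 .
$$
\end{defi}

The dual tuples form a group under the symmetric difference. The mean of $w_k$ over the net is $\pm1$ if $k$ is dual and $0$ otherwise.

\begin{satz}\label{nets}
Let $(r,p,\theta)$ be admissible for $A\in\{B,F\}$ and let $\alpha>r$ be an integer. Then every digital net $X$ of order $\alpha$ with quality $t$ and $N=2^n\geq2$ points satisfies
$$
\err\big(X,S^r_{p,\theta}A([0,1]^d)\big)\leq C\,2^{rt/\alpha}N^{-r}(\log N)^{(d-1)(1-1/\theta)},
$$
where $C$ depends only on $d,r,p,\theta$ and $\alpha$.
\end{satz}

We begin with polynomials on a single box. Put $n_0:=\lfloor n-t/\alpha\rfloor$. For $I\in\mathcal D_j$ let $X_I$ be the family of those points of $X$ whose digits $\xi_{i,a}$, $a\leq j_i$, agree with the digits of the lower corner of $I$. These points lie in $\bar I$, and the families $X_I$, $I\in\mathcal D_j$, form a partition of $X$.

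\begin{lem}\label{local}
Let $\nu:=n_0-|j|\geq0$ and $I\in\mathcal D_j$. Then $X_I$ has $N|I|$ points. For every polynomial $u$ of degree less than $2m$ in each variable,
$$
\Big|\frac1N\sum_{x\in X_I}u(x)-\int_Iu\Big|\lesssim2^{-\alpha\nu}(\nu+1)^{2md}\,|I|\sup_{\bar I}|u| ,
$$
with a constant depending only on $d$, $m$ and $\alpha$.
\end{lem}

\begin{proof}
We map $\bar I$ affinely onto $[0,1]^d$. A point with the initial digits of $I$ then has the coordinates
$$
\tau_i=\frac12-\sum_{a\geq1}2^{-a-1}(-1)^{\xi_{i,j_i+a}} .
$$
The moduli of the coefficients in this series add up to $1$. The coefficients of $u$ as a polynomial in $\tau$ are $\lesssim\sup_{\bar I}|u|$. Multiplying out the powers, we get an absolutely convergent expansion
$$
u(x)=\sum_{k'}c_{k'}\,w_{k'+j}(\xi),\qquad |c_{k'}|\lesssim2^{-\Sigma(k')}\sup_{\bar I}|u|.
$$
Here each $k'_i$ has fewer than $2m$ elements, $k'+j$ consists of the shifted sets $k_i'+j_i$, and $\Sigma(k')$ is the sum of all elements of all $k'_i$. Averaging over independent uniform digits shows that $|I|c_0=\int_Iu$.

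The indicator of the condition on the initial digits equals $|I|\sum_{k''}\pm w_{k''}$, where $k_i''$ runs over the subsets of $\{1,\dots,j_i\}$ and $k''=0$ has the sign $+$. Consequently,
$$
\frac1N\sum_{x\in X_I}u(x)=|I|\sum\pm c_{k'},
$$
where the sum extends over the pairs $(k',k'')$ for which $k''\cup(k'+j)$ is dual. Clearly
$$
\mu_\alpha\big(k''\cup(k'+j)\big)\leq\alpha|j|+\Sigma(k'),\qquad\text{while}\quad \alpha n-t\geq\alpha|j|+\alpha\nu .
$$
Thus every dual pair other than $(0,0)$ has $\Sigma(k')>\alpha\nu$. In particular, no $k''\neq0$ is dual by itself. By the group property each $k'$ therefore occurs in at most one pair.

The pair $(0,0)$ gives the integral. For $u=1$ there is no other term, which proves the first assertion. In general there are at most $(l+1)^{2md}$ tuples $k'$ with $\Sigma(k')=l$. The second assertion follows from
$$
\sum_{l>\alpha\nu}(l+1)^{2md}2^{-l}\lesssim2^{-\alpha\nu}(\nu+1)^{2md}.\qedhere
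$$
\end{proof}

\textbf{Proof of Theorem \ref{nets}.}
Let $f\in S^r_{p,\theta}A(\re^d)$ have norm at most $1$, and fix $m\geq2$ with $2m>r$. If $n_0<0$, then $2^{rt/\alpha}N^{-r}>1$ and the bound follows from $\|f\|_\infty\lesssim1$. So let $n_0\geq0$. By Proposition \ref{blocks},
$$
|R_X(f)|\leq\sum_{j\in\N_0^d}|R_X(Q_jf)|.
$$
All integrals and norms below are taken over the cube.

If $|j|=n_0-\nu$ with $\nu\geq0$, we sum Lemma \ref{local} over $I\in\mathcal D_j$ and obtain
\begin{equation}\label{low}
|R_X(Q_jf)|\lesssim2^{-\alpha\nu}(\nu+1)^{2md}\int\Lambda_j .
\end{equation}
If $|j|=n_0+\nu$ with $\nu\geq1$, we use the trivial bound
\begin{equation}\label{high}
|R_X(Q_jf)|\leq\int\Lambda_j+\int\Lambda_j\varrho_j,\qquad \varrho_j:=\sum_{I\in\mathcal D_j}\frac{\#X_I}{N|I|}\chi_I .
\end{equation}
Here $\int\varrho_j=1$. Each $X_I$ is contained in some $X_{I'}$ with $|I'|=2^{-n_0}$. Hence $\varrho_j\leq2^\nu$ by Lemma \ref{local}.

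Let $l,\nu\in\N_0$, and let $\varrho_j$, $|j|=l$, be any functions with $0\leq\varrho_j\leq2^\nu$ and $\int\varrho_j=1$. We claim that
\begin{equation}\label{layer}
\sum_{|j|=l}\int\Lambda_j\varrho_j\lesssim2^{-rl}\,2^{\nu r_A}\,(l+1)^{(d-1)(1-1/\theta)} .
\end{equation}
The sum has at most $Z:=(l+1)^{d-1}$ terms, and $\|\varrho_j\|_{\rho'}\leq2^{\nu/\rho}$ for $1\leq\rho\leq\infty$. For $A=B$ we apply H\"older's inequality first in $x$, with $\rho=p$, and then in $j$. Together with Proposition \ref{blocks} this gives \eqref{layer}. For $A=F$ we apply it first in $j$ and then in $x$. With $\rho:=\min\{p,\theta\}$ we have $\rho'\geq p'$ and $\rho'\geq\theta'$, so that
$$
\Big\|\Big(\sum_{|j|=l}\varrho_j^{\theta'}\Big)^{1/\theta'}\Big\|_{p'}\leq Z^{1/\theta'-1/\rho'}\Big(\sum_{|j|=l}\|\varrho_j\|_{\rho'}^{\rho'}\Big)^{1/\rho'}\leq Z^{1/\theta'}2^{\nu/\rho},
$$
with the usual modification for infinite exponents. Since $1/\rho=r_F$, we get \eqref{layer} again.

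We insert \eqref{layer} into \eqref{low} and \eqref{high}. For the terms $\int\Lambda_j$ we use it with the constant density $1$ and without the factor $2^{\nu r_A}$. The result is
$$
|R_X(f)|\lesssim2^{-rn_0}(n_0+1)^{(d-1)(1-1/\theta)}\sum_{\nu\geq0}\Big(2^{-(\alpha-r)\nu}(\nu+1)^{2md}+2^{-(r-r_A)\nu}(\nu+1)^{d-1}\Big).
$$
The series converges because $r_A<r<\alpha$. It remains to note that $2^{-rn_0}\leq2^r2^{rt/\alpha}N^{-r}$ and to take the infimum over all extensions of a function on the cube. $\blacksquare$

\begin{rem}\label{sharp}\rm
The condition $\alpha>r$ cannot be dropped. Take an unshifted net of order $\alpha$ and replace all digits after position $\alpha n$ by zero. The order and the quality are preserved. The expansion $1-x_1=\frac12+\sum_a2^{-a-1}(-1)^{\xi_{1,a}}$ shows that $R_X(1-x_1)\geq N^{-\alpha}/2$. So the theorem fails for $r>\alpha$.

It may also fail for $r=\alpha$. Let $d=1$ and consider the net with $\xi_{2a-1}=b_a$ and $\xi_{2a}=b_{n+1-a}$ for $a\leq n$, where $b\in\F_2^n$ and all further digits are zero. It has order $2$ with $t=0$. The function $(1-x)^2$ has nonnegative coefficients with respect to the $w_k$. The $n$ dual sets $\{2a-1,2(n+1-a)\}$ alone give $R_X((1-x)^2)\geq nN^{-2}/4$.
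\end{rem}

\section{Construction of digital sequences of infinite order}

In this section we construct sequences to which Theorem \ref{nets} applies with every $\alpha$.

\begin{defi}
A digital sequence $(x^\ell)_{\ell\in\N_0}$ is given by arrays of binary digits which depend $\F_2$-linearly on the binary digits of $\ell$. It has order $\alpha$ with quality $t$ if for every $n$ its first $2^n$ points form a net of order $\alpha$ with quality $t$. It has infinite order if for every $\alpha\in\N$ it has order $\alpha$ with some quality $t_\alpha$.
\end{defi}

Let $q=2^e\geq d$ with $e\geq1$. We identify $\F_q$ with $\F_2^e$ by means of a basis and fix distinct $\beta_1,\dots,\beta_d\in\F_q$. For a polynomial $g$ we write $g^{[i]}(z):=g(z+\beta_i)$. By $V_s$ we denote the space of polynomials over $\F_q$ of degree less than $s$.

Let $\omega=(\omega_1,\dots,\omega_d)$ be power series over $\F_q$ with constant term $1$. For $\ell\in\N_0$ we group the binary digits of $\ell$ into blocks of length $e$, starting with the least significant digit. These blocks are the coefficients of a polynomial $\pi_\ell\in\F_q[z]$. We define the digits of $x^\ell$ by
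\begin{equation}\label{seq}
(\xi_{i,ea+1},\dots,\xi_{i,ea+e}):=[z^a]\big(\omega_i\,\pi_\ell^{[i]}\big),\qquad a\in\N_0,\quad 1\leq i\leq d.
\end{equation}
For $\omega_i=1$ this is the sequence of Faure \cite{Fa82} and Niederreiter \cite{Ni87}. Multiplication by $\omega_i$ acts on the digits as a triangular Toeplitz matrix. Random matrices of this form were proposed by Tezuka and Faure \cite{TF03} under the name $i$-binomial scrambling. We are not aware of an earlier observation that they produce higher order.

\begin{satz}\label{infinite}
\begin{itemize}
\item[(i)] If $\omega_1=\dots=\omega_d=\omega^*$ is the series \eqref{omega}, then the sequence \eqref{seq} has infinite order.
\item[(ii)] Let the non-constant coefficients of $\omega_1,\dots,\omega_d$ be independent and uniformly distributed in $\F_q$. Then the sequence \eqref{seq} has infinite order almost surely. For $\alpha\geq2$ and $s_0\in\N$, the probability that it does not have order $\alpha$ with quality $e(\alpha s_0+\alpha+d)$ is at most
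$$
\sum_{s\geq s_0}(2q\alpha s)^{d(\alpha+1)}q^{d-1-s}.
$$
\end{itemize}
\end{satz}

\subsection{Reduction to a statement on sparse functionals}
For $u\in\N_0^d$ we put
$$
U_i(z):=\prod_{l\neq i}(z+\beta_i+\beta_l)^{u_l}.
$$
Note that $U_i(0)\neq0$. For a finitely supported family $\kappa=(\kappa_{i,h})$ in $\F_q$, $1\leq i\leq d$, $h\in\N_0$, we consider the functional
$$
\Phi_{u,\kappa}(g):=\sum_{i=1}^d\sum_h\kappa_{i,h}\,[z^h]\big(\omega_iU_i\,g^{[i]}\big).
$$
We call $\kappa$ \emph{$(K,s)$-sparse} if $\kappa\neq0$, if $\kappa_{i,h}=0$ for $h\geq Ks$, and if for each $i$ at most $K$ entries are nonzero. We say that $\omega$ has \emph{property $(K,s)$} if $\Phi_{u,\kappa}$ is nonzero on $V_s$ for all $u\in\N_0^d$ and all $(K,s)$-sparse $\kappa$.

\begin{lem}\label{reduction}
Let $\alpha\geq2$ and $s_0\in\N$. If $\omega$ has property $(\alpha,s)$ for all $s\geq s_0$, then the sequence \eqref{seq} has order $\alpha$ with quality $e(\alpha s_0+\alpha+d)$.
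\end{lem}

\begin{proof}
Let $k\neq0$ be dual for the first $2^n$ points, and put $n':=\lfloor n/e\rfloor$. The polynomials $\pi_\ell$, $\ell<2^n$, include all of $V_{n'}$. Every $\F_2$-linear functional on $\F_q$ has the form $y\mapsto\operatorname{Tr}(cy)$. So there are $c_{i,a}\in\F_q$, nonzero exactly if $k_i$ meets $\{ea+1,\dots,ea+e\}$, such that the trace of
\begin{equation}\label{relation}
\sum_{i,a}c_{i,a}\,[z^a]\big(\omega_i\pi^{[i]}\big)
\end{equation}
vanishes for all $\pi\in V_{n'}$. Since \eqref{relation} is $\F_q$-linear in $\pi$, it vanishes on $V_{n'}$ itself.

Let $E_i:=\{a:c_{i,a}\neq0\}$. If $E_i$ has at least $\alpha$ elements, let $u_i-1$ be the $\alpha$-th largest one. Otherwise let $u_i:=0$. We put $\kappa_{i,h}:=c_{i,u_i+h}$ for $h\geq0$, and $H_i:=\{h:\kappa_{i,h}\neq0\}$. Each $H_i$ has fewer than $\alpha$ elements, and $\kappa\neq0$ because $\alpha\geq2$. In both cases $\mu_\alpha(k_i)\geq e(\alpha u_i-1+\sum_{h\in H_i}h)$. With $s:=n'-|u|$ this gives
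\begin{equation}\label{weight}
\mu_\alpha(k)\geq e\Big(\alpha n'-\alpha s-d+\sum_{i=1}^d\sum_{h\in H_i}h\Big).
\end{equation}

Suppose that $s\geq s_0$. For $g\in V_s$ the polynomial $\pi=g\prod_l(z+\beta_l)^{u_l}$ lies in $V_{n'}$, and $\pi^{[i]}=z^{u_i}U_ig^{[i]}$. So the vanishing of \eqref{relation} shows that $\Phi_{u,\kappa}=0$ on $V_s$. By property $(\alpha,s)$ some $H_i$ contains an element $h\geq\alpha s$, and \eqref{weight} yields $\mu_\alpha(k)\geq e(\alpha n'-d)$. If $s<s_0$, then \eqref{weight} yields $\mu_\alpha(k)\geq e(\alpha n'-\alpha s_0-d)$. Since $en'>n-e$, the lemma follows.
\end{proof}

Since $\mu_1\geq\mu_2/2$, order $2$ implies order $1$. Hence it suffices to verify property $(K,s)$ for every $K$ and all sufficiently large $s$.

We shall use Hermite interpolation in the following form. For $c_1,\dots,c_d\in\N_0$, the functionals $g\mapsto[z^c]g^{[i]}$ with $0\leq c<c_i$, $1\leq i\leq d$, span on $V_s$ a space of dimension $\min\{s,\sum_ic_i\}$. Indeed, their common kernel consists of the multiples of $\prod_i(z+\beta_i)^{c_i}$.

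Given $\kappa$, let $h_i$ be the largest $h$ with $\kappa_{i,h}\neq0$, and let $h_i:=-1$ if there is none. Then
\begin{equation}\label{phi}
\Phi_{u,\kappa}(g)=\sum_{i=1}^d\sum_{c=0}^{h_i}\phi_{i,c}\,[z^c]g^{[i]},\qquad \phi_{i,c}:=\sum_h\kappa_{i,h}[z^{h-c}](\omega_iU_i).
\end{equation}
If $h_i\geq0$, then $\phi_{i,h_i}=\kappa_{i,h_i}U_i(0)\neq0$. Hermite interpolation therefore shows that
\begin{equation}\label{long}
\kappa\neq0\ \text{ and }\ \Phi_{u,\kappa}=0\text{ on }V_s\quad\Longrightarrow\quad\sum_{i=1}^d(h_i+1)>s .
\end{equation}

\subsection{Random power series}
Property $(K,s)$ involves infinitely many $u$. The Frobenius map reduces them to a number which is polynomial in $s$.

\medskip
\textbf{Proof of Theorem \ref{infinite} (ii).}
Fix $u$ and a $(K,s)$-sparse $\kappa$. We estimate the probability that $\Phi_{u,\kappa}=0$ on $V_s$. By \eqref{long} we may assume that $\sum_i(h_i+1)>s$.

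Since $U_i(0)\neq0$, the non-constant coefficients of the series $\omega_iU_i$ are again independent and uniform. The number $\phi_{i,c}$ is the sum of $\kappa_{i,h_i}[z^{h_i-c}](\omega_iU_i)$ and a combination of coefficients with smaller index. So the $\phi_{i,c}$ with $0\leq c<h_i$ are independent and uniform, while the $\phi_{i,h_i}$ are not random. By \eqref{phi}, the restriction of $\Phi_{u,\kappa}$ to $V_s$ is uniformly distributed on an affine space of dimension
$$
\min\Big\{s,\sum_i\max\{h_i,0\}\Big\}\geq s+1-d .
$$
Hence it vanishes with probability at most $q^{d-1-s}$.

The functional $\Phi_{u,\kappa}$ depends on $u$ only through the $U_i$ modulo $z^{Ks}$. Let $T$ be the power of two with $Ks\leq T<2Ks$. For $\beta\in\F_q\setminus\{0\}$ we have
$$
(z+\beta)^{T(q-1)}=(z^T+\beta^T)^{q-1}\equiv1\pmod{z^T}.
$$
Thus only the residues of $u_1,\dots,u_d$ modulo $T(q-1)$ matter, and there are at most $(2qKs)^d$ possibilities for them. The number of $(K,s)$-sparse families is at most $(qKs)^{dK}$. Therefore property $(K,s)$ fails with probability at most $(2qKs)^{d(K+1)}q^{d-1-s}$.

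With $K=\alpha$, Lemma \ref{reduction} gives the stated estimate. The bound tends to $0$ as $s_0\to\infty$. So each order is attained almost surely, and hence all of them are. $\blacksquare$

\subsection{An explicit power series}
The following lemma replaces the probabilistic argument.

\begin{lem}\label{tensor}
Let $T=2^w$, and let the family $\sigma_{i,c}\in\F_q$, $1\leq i\leq d$, $0\leq c<T$, have at most $W$ nonzero entries. Suppose that $\sigma_{1,c^*}\neq0$ for some $c^*$ which has at least $W$ zeros among its $w$ binary digits. Then there is $g\in V_T$ with
$$
\sum_{i,c}\sigma_{i,c}\,[z^c]g^{[i]}\neq0 .
$$
\end{lem}

\begin{proof}
We write $c_\nu$ for the coefficient of $2^\nu$ in the binary expansion of $c$. We look for $g=\prod_{\nu<w}g_\nu$, where each $g_\nu$ is either $1$ or one of the polynomials $(z+\beta_l)^{2^\nu}$. In characteristic two, $g_\nu^{[i]}$ is a linear combination of $1$ and $z^{2^\nu}$. Hence
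$$
[z^c]g^{[i]}=\prod_{\nu<w}[z^{c_\nu2^\nu}]g_\nu^{[i]}.
$$
This product vanishes if and only if for some $\nu$ either $c_\nu=1$ and $g_\nu=1$, or $c_\nu=0$ and $g_\nu=(z+\beta_i)^{2^\nu}$.

We make it vanish for each nonzero entry $(i,c)\neq(1,c^*)$. First put $g_\nu:=(z+\beta_1)^{2^\nu}$ whenever $c^*_\nu=1$. This removes all entries $(1,c)$ for which $c_\nu=0$ and $c_\nu^*=1$ at some position. For each remaining entry $(1,c)\neq(1,c^*)$ there is a position with $c_\nu=1$ and $c^*_\nu=0$, and there we put $g_\nu:=1$.

Next, for each entry $(i,c)$ with $i\neq1$ we take a position $\nu$ with $c^*_\nu=0$ that has not been used yet. We put $g_\nu:=1$ if $c_\nu=1$, and $g_\nu:=(z+\beta_i)^{2^\nu}$ if $c_\nu=0$. Altogether fewer than $W$ zeros of $c^*$ are used, so this is possible. At all other positions we put $g_\nu:=1$. By the above criterion $[z^{c^*}]g^{[1]}\neq0$, and this is the only term left in the sum.
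\end{proof}

\textbf{Proof of Theorem \ref{infinite} (i).}
Fix $K$ and put $M:=d(2Kd+2)$ and $D:=2KM$. Let $s$ be large, and let $T=2^w$ satisfy $MT\leq s<2MT$. Here and below ``large'' refers to a bound depending only on $K$ and $d$. Assume that $\Phi_{u,\kappa}=0$ on $V_s$ for some $u$ and some $(K,s)$-sparse $\kappa$. By \eqref{long} and symmetry we may assume that $h_1+1>s/d$. We shall derive a contradiction.

\smallskip
\emph{Step 1. Choice of test polynomials.} Let $0\leq\varepsilon_l<T$ be such that $T$ divides $u_l+\varepsilon_l$. We test $\Phi_{u,\kappa}$ with
$$
\tilde g(z)=g(z)\,G(z^T)\prod_{l=1}^d(z+\beta_l)^{\varepsilon_l},\qquad g\in V_T,\quad\deg G\leq2Kd .
$$
The degree of $\tilde g$ is less than $(1+2Kd+d)T\leq s$. Since $(z+\beta)^T=z^T+\beta^T$, we have
$$
U_i\,\tilde g^{[i]}=z^{\varepsilon_i}Y_i(z^T)\,g^{[i]},\qquad
Y_i(y):=G(y+\beta_i^T)\prod_{l\neq i}\big(y+(\beta_i+\beta_l)^T\big)^{(u_l+\varepsilon_l)/T}.
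$$
The coefficients $Y_{i,b}:=[y^b]Y_i$ depend linearly on $G$. We require that
\begin{equation}\label{kill}
Y_{i,b}=0\quad\text{whenever}\quad0\leq h-\varepsilon_i-bT<2T\ \text{ for some $h$ with }\kappa_{i,h}\neq0 .
\end{equation}
These are at most $2Kd$ linear conditions, so we can fix a solution $G\neq0$.

Let $b_0$ be the smallest index with $Y_{1,b_0}\neq0$. The product in $Y_1$ does not vanish at $y=0$, so $b_0\leq\deg G\leq2Kd$. Consequently,
$$
o^*:=h_1-\varepsilon_1-b_0T>s/d-(2Kd+1)T>0 .
$$
For $o\in\N_0$ let $\tau_{i,o}$ be the sum of $\kappa_{i,h}Y_{i,b}$ over all pairs $(h,b)$ with $h-\varepsilon_i-bT=o$. Then
\begin{equation}\label{sigma}
0=\Phi_{u,\kappa}(\tilde g)=\sum_{i=1}^d\sum_{c<T}\sigma_{i,c}\,[z^c]g^{[i]}\quad(g\in V_T),\qquad \sigma_{i,c}:=\sum_o\tau_{i,o}\,[z^{o-c}]\omega^* .
\end{equation}
By \eqref{kill} and $Ks<DT$, a nonzero $\tau_{i,o}$ has $2T\leq o<DT$. For each $i$ there are at most $KD$ such $o$. Moreover, $\tau_{1,o^*}=\kappa_{1,h_1}Y_{1,b_0}\neq0$, since no other pair contributes.

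\smallskip
\emph{Step 2. The family $\sigma$ is sparse.} Only the elements of $\mathcal S\cap[T,DT)$ enter \eqref{sigma}. Let $\lfloor2^v/P\rfloor$ be one of them. Then $T\leq2^v/P<DT$ and $P\leq\sqrt v$. For large $w$ this implies
\begin{equation}\label{range}
w\leq v\leq2w,\qquad P\leq\sqrt{2w}.
\end{equation}
For each $P$ there are at most $1+\log_2D$ values of $v$. Hence the number $W$ of nonzero $\sigma_{i,c}$ satisfies $W\lesssim\sqrt w$.

\smallskip
\emph{Step 3. Two entries that do not cancel.} Let $x:=o^*/T\in[2,D)$, and consider the primes $P$ with
$$
x-\tfrac12<2^\eta/P<x .
$$
This condition describes an interval whose left endpoint exceeds $2^\eta/D$ and whose endpoints have ratio at least $1+1/(2D)$. By the prime number theorem we can fix $\eta\in\N$, depending only on $K$ and $d$, such that there are at least $2KD+2$ such primes and all of them satisfy $D<P<2^\eta$. Put $v:=w+\eta$. For large $w$ each of these primes gives
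$$
a_P:=\lfloor2^v/P\rfloor\in\mathcal S,\qquad c_P:=o^*-a_P\in[0,T).
$$
The term $o=o^*$ contributes $\tau_{1,o^*}\neq0$ to $\sigma_{1,c_P}$.

We claim that for a fixed $o\neq o^*$ in $[2T,DT)$, the relation $o-c_P\in\mathcal S$ holds for at most two of these primes. Let $o-c_P=\lfloor2^{v'}/P'\rfloor$. Then
$$
\Delta_P:=\frac{2^v}{P}-\frac{2^{v'}}{P'}\quad\text{satisfies}\quad|\Delta_P-(o^*-o)|<1 ,
$$
and in particular $\Delta_P\neq0$. By \eqref{range}, two different numbers of this form differ by at least $T/(4w^2)$, which exceeds $2$ for large $w$. So $\Delta_P=\Delta$ is the same number for all primes in question.

Each such $P$ divides the reduced denominator of $\Delta$. This is clear if $P'\neq P$. If $P'=P$, it follows from $0<2^{|v-v'|}-1<D<P$. On the other hand, that denominator divides a product of two primes. This proves the claim.

There are at most $KD$ values of $o$ with $\tau_{1,o}\neq0$. Hence we find two different primes $P,\tilde P<2^\eta$ with $\sigma_{1,c_P}\neq0$ and $\sigma_{1,c_{\tilde P}}\neq0$.

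\smallskip
\emph{Step 4. One of the two entries has many zero digits.} Suppose that both $c_P$ and $c_{\tilde P}$ have fewer than $W$ zeros among their $w$ binary digits. Then
$$
a_P-a_{\tilde P}=c_{\tilde P}-c_P=\sum_{\nu\in\mathcal Z}\pm2^\nu
$$
with a set $\mathcal Z\subset\{0,\dots,w-1\}$ of fewer than $2W$ elements. Put $\delta:=2\eta+1$. Since $W\lesssim\sqrt w$, for large $w$ there is an integer $\nu_0$ with $\delta\leq\nu_0\leq w$ such that $\mathcal Z$ does not meet $[\nu_0-\delta,\nu_0)$. Then $2^{-\nu_0}(a_P-a_{\tilde P})$ has distance less than $2^{-\delta}$ from $\zz$. Removing the integer parts in $a_P$ and $a_{\tilde P}$, we see that
$$
2^{v-\nu_0}\,\frac{\tilde P-P}{P\tilde P}
$$
has distance less than $2^{-\delta}+2^{-\nu_0}\leq2^{-2\eta}$ from $\zz$. But this number is not an integer, so its distance from $\zz$ is at least $1/(P\tilde P)>2^{-2\eta}$.

Thus one of $c_P$, $c_{\tilde P}$ has at least $W$ zero digits, and Lemma \ref{tensor} contradicts \eqref{sigma}. We conclude that property $(K,s)$ holds for all large $s$. Lemma \ref{reduction} completes the proof. $\blacksquare$

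\section{A universal quasi-Monte Carlo rule}

We can now state the main result.

\begin{satz}\label{main}
Let $d\in\N$, and let $(x^\ell)_{\ell\in\N_0}$ be the sequence \eqref{seq} with $\omega_1=\dots=\omega_d=\omega^*$. Put $X_n:=(x^0,\dots,x^{2^n-1})$ and $N=2^n$, $n\in\N$.
\begin{itemize}
\item[(i)] For all $1\leq p,\theta\leq\infty$ and all $r>1/p$,
$$
\err\big(X_n,S^r_{p,\theta}B([0,1]^d)\big)\asymp N^{-r}(\log N)^{(d-1)(1-1/\theta)}.
$$
\item[(ii)] For all $1\leq p<\infty$, $1\leq\theta\leq\infty$ and all $r>\max\{1/p,1/\theta\}$,
$$
\err\big(X_n,S^r_{p,\theta}F([0,1]^d)\big)\asymp N^{-r}(\log N)^{(d-1)(1-1/\theta)}.
$$
\end{itemize}
In each case no cubature formula with $N$ nodes and arbitrary weights has a smaller order of error. The same holds for almost every $\omega$, with an exceptional set that does not depend on $r,p,\theta$.
\end{satz}

\begin{proof}
By Theorem \ref{infinite} the sequence has order $\alpha=\lfloor r\rfloor+1$ with a quality that does not depend on $n$. So Theorem \ref{nets} gives the upper bounds. The lower bounds are contained in Theorem \ref{lower}.
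\end{proof}

\begin{rem}\rm
For $r>1$ no sequence can attain \eqref{rate} for all $N$, an observation that goes back to Sobol', see \cite{Ow16}. Indeed, comparing the sums over $N$ and $N+1$ points would give $f(x^N)\to\int f$ for every polynomial $f$. This is impossible for $f=x_1$ and $f=x_1^2$ together.
\end{rem}

\begin{rem}\rm
The result is asymptotic. The qualities $t_\alpha$ that our proof gives for $\omega^*$ are very large, and we make no claim of practical efficiency for this series. Random series give much better bounds. Let $q$ be minimal, and take for $s_0$ a sufficiently large absolute multiple of $\alpha d\log(\alpha d)$. Then the terms of the sum in Theorem \ref{infinite} (ii) are at most $2^{-s/2}$. So with probability at least $1/2$ we have $t_\alpha\lesssim\alpha^2d\log^2(\alpha d)$ for all $\alpha\geq2$ at once, with an absolute constant.

We do not treat $F$-spaces of small smoothness $1/p<r\leq1/\theta$, where the known upper bounds for Frolov's formula also differ from \eqref{rate}, see \cite{UU16}.
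\end{rem}

\appendix
\section{Definitions and auxiliary statements}

\subsection{Spaces of dominating mixed smoothness}
Let $\varphi_0\in C^\infty(\re)$ be equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\varphi_l:=\varphi_0(2^{-l}\cdot)-\varphi_0(2^{1-l}\cdot)$ for $l\geq1$. For a tempered distribution $f$ on $\re^d$ and $\ell\in\N_0^d$ let
$$
\delta_\ell f:=\mathcal F^{-1}\big[(\varphi_{\ell_1}\otimes\dots\otimes\varphi_{\ell_d})\,\mathcal Ff\big].
$$
For a family of functions $(u_\ell)_{\ell\in\N_0^d}$ we put
$$
\|(u_\ell)\|_B:=\Big(\sum_\ell2^{r\theta|\ell|}\|u_\ell\|_p^\theta\Big)^{1/\theta},\qquad
\|(u_\ell)\|_F:=\Big\|\Big(\sum_\ell2^{r\theta|\ell|}|u_\ell|^\theta\Big)^{1/\theta}\Big\|_p,
$$
with suprema in place of the sums if $\theta=\infty$.

\begin{defi}
Let $r>0$, $1\leq p,\theta\leq\infty$ and $A\in\{B,F\}$, with $p<\infty$ for $A=F$. The space $S^r_{p,\theta}A(\re^d)$ consists of all $f$ for which the norm $\|(\delta_\ell f)_\ell\|_A$ is finite. The space $S^r_{p,\theta}A([0,1]^d)$ consists of the restrictions of these functions to the cube, normed by the infimum over all extensions.
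\end{defi}

For $r>1/p$, Nikol'skii's inequality gives $\sum_\ell\|\delta_\ell f\|_\infty\lesssim\|f\|_{S^r_{p,\theta}A(\re^d)}$.

\subsection{A maximal inequality}
For $a>0$ the Peetre maximal function is
$$
f^*_{\ell,a}(x):=\sup_{y\in\re^d}|\delta_\ell f(y)|\prod_{i=1}^d(1+2^{\ell_i}|x_i-y_i|)^{-a}.
$$

\begin{lem}\label{peetre}\cite{ST87,Vy06}
If $a>r_A$, then $\|(f^*_{\ell,a})_\ell\|_A\lesssim\|f\|_{S^r_{p,\theta}A(\re^d)}$.
\end{lem}

\subsection{The lower bound}

\begin{satz}\label{lower}\cite{Te90,DuU15,UU16}
Let $(r,p,\theta)$ be admissible for $A$. There is $c>0$ such that for all $N\geq2$, all nodes $y^1,\dots,y^N\in[0,1]^d$ and all weights $a_1,\dots,a_N$,
$$
\sup_{f}\Big|\sum_{l=1}^Na_lf(y^l)-\int_{[0,1]^d}f\Big|\geq c\,N^{-r}(\log N)^{(d-1)(1-1/\theta)},
$$
where the supremum is taken over the unit ball of $S^r_{p,\theta}A([0,1]^d)$.
\end{satz}

\end{document}
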